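# Dimension-free isoperimetry in cubes and in near-Gaussian products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that coordinate slabs minimize relative perimeter in the unit cube of every dimension at all volumes in $[3/8,5/8]$. This raises the known dimension-free half-width from $0.0144$ to $0.125$; it cannot exceed $0.1817$. We also prove a first-order criterion for the optimality of cylinders in products of weighted manifolds. It removes the concavity and global smoothness hypotheses from Yu's Gaussian-contact theorem. For products of $d$-spheres it shows that the range in which cylinders are optimal converges to $[\Phi(-1),\Phi(1)]$ as $d\to\infty$.

## 1. Introduction

Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function, and let $U=\varphi\circ\Phi^{-1}$ be the Gaussian profile. A *factor* is a Riemannian manifold $M$ with connected interior, possibly with boundary, carrying a probability measure with positive $C^2$ density. We write $P$ for relative weighted perimeter and $I_M(v)$ for its infimum over sets of measure $v$. For the cube $Q_n=(0,1)^n$ we write $I_n=I_{Q_n}$. A *cylinder* in a product is a set depending on one factor only. Sets are identified modulo null sets.

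### Previous results

**Cubes.** Hadwiger [H] proved $I_n(1/2)=1$, and Barthe and Maurey [BM] proved $I_n\ge\sqrt{2\pi}\,U$. For each fixed $n$, $I_n=1$ near $1/2$ [AFM, G]. Glaudo [G] asked for a dimension-free interval, and Yu [Y] obtained
$$I_n(v)=1\qquad\text{for all } n \text{ and } |v-\tfrac12|\le 0.0144.$$
To our knowledge this is the best known range for $n\ge4$. For $n=2$ the exact range is $[1/\pi,1-1/\pi]$. The same was recently proved for $n=3$ by Deng, Li and Liu [DLL] and by OpenAI [O], and it is conjectured for all $n\ge 2$ in [Y].

**General products.** Barthe [Ba] proved that $I_M\ge\kappa U$ implies $I_{M^n}\ge\kappa U$. Hence cylinders are optimal at any contact volume $b$, where $I_M(b)=\kappa U(b)$. The main theorem of [Y] extends this to a dimension-free neighbourhood of $b$, provided $I_M$ is concave and $C^2$ on $(0,1)$. For spheres $S^d$ it gives an interval about $1/2$, with no uniformity in $d$.

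### New results

**Theorem A.** *For every $n\ge1$,*
$$I_n(v)=1\qquad\text{for } 3/8\le v\le 5/8 .$$
*For $3/8<v<5/8$ the only minimizers are the slabs $\{x_i<v\}$ and $\{x_i>1-v\}$. Moreover, $I_n\ge\min\{1,\,2.58\,U\}$ on $[0,1]$.*

We do not reach the conjectured half-width $1/2-1/\pi$. The proof needs no computer certificate, only a few values of standard functions.

For $G\in C^2(\mathbb R)$, $\tau\in\mathbb R$, $0\le r\le1$, a unit vector $\omega$ and a standard Gaussian variable $Z$, put
$$\|G\|=\sup_z\big(|G|+(1+|z|)|G'|+|G''|\big),\qquad S(\omega)=1-\sum_i\omega_i^4,$$
$$m_G(r)=\mathbb E\,G\big(r\tau+\sqrt{1-r^2}\,Z\big)-G(\tau).$$

**Theorem B.** *Given $B,c>0$ there is $t_0>0$ with the following property. Suppose that $\|G\|\le B$, $|\tau|\le B$, and*
$$\sum_i\omega_i^2\,m_G(\omega_i)\ge c\,S(\omega)\tag{1}$$
*for all unit vectors $\omega$, of any dimension, with nonnegative coordinates. Let $0<t\le t_0$ and $\kappa>0$, and let $M_1,\dots,M_n$ be factors with*
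$$I_{M_i}(\Phi(z))\ge\kappa\varphi(z)(1+tG(z))\qquad(z\in\mathbb R).$$
*Then every $E\subset M_1\times\dots\times M_n$ of measure $\Phi(\tau)$ satisfies $P(E)\ge\kappa\varphi(\tau)(1+tG(\tau))$. Equality is possible only for cylinders.*

No contact point is required in Theorem B. It has the following two consequences.

**Theorem C.** *Suppose $I_M\ge\kappa U$ with $\kappa>0$, $I_M(b)=\kappa U(b)$ for some $b\in(0,1)$, and $I_M$ is $C^2$ near $b$. Then there is $\varepsilon>0$ such that $I_{M^n}(v)=I_M(v)$ for all $n$ and $|v-b|\le\varepsilon$. If $I_M$ is continuous on $(0,1)$ and $I_M\not\equiv\kappa U$, then $\varepsilon$ can be chosen so that all minimizers in this range are cylinders.*

**Theorem D.** *Let $\mathcal A_d$ be the set of $v\in(0,1)$ such that $I_{(S^d)^n}(v)=I_{S^d}(v)$ for all $n$. If $0<\tau_0<1<\tau_1$, then for all sufficiently large $d$,*
$$[\Phi(-\tau_0),\Phi(\tau_0)]\subset\mathcal A_d\subset[\Phi(-\tau_1),\Phi(\tau_1)].$$
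*Moreover, one fixed neighbourhood of $1/2$ is contained in every $\mathcal A_d$.*

### Methods and credit

For Theorem A we prove an isoperimetric inequality in which the most influential coordinate carries extra weight. It forces a minimizer to have a large normal component in that coordinate, and this reduces the problem to one variable. The induction by slicing follows Bobkov [Bo]. Chords of the profile appear in Milman's analysis of model slabs [Mi]. Lemma 5 is a one-sided form of the classical flux identities, which are also used in [DLL].

For Theorem B we use the stability theorem of [BBJ], as do [G] and [Y]. The test-field method and the column estimate come from [Y]. The new point is a test field whose error is quadratic in the normal and which loses only $\sqrt{S(\omega)\Delta}+\Delta$, where $\Delta$ is the Gaussian deficit. This makes a separate local-optimality argument unnecessary.

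## 2. Standard facts

We use the slicing, coarea and Gauss–Green formulas for sets of finite perimeter [Ma], and the following results. The outer unit normal is denoted by $\nu$.

**(F1)** [Mi, §2] Minimizers exist in $Q_n$. For $n\ge2$, $I_n$ is continuous, concave and symmetric on $[0,1]$, and $I_n\le I_{n-1}\le1$. The torus $\mathbb R^n/2\mathbb Z^n$ with normalized measure has the same profile. Its minimizers have representatives whose topological boundary is a null set.

**(F2)** [R; Mi, §2; Y, §2] If $E\subset M\times Y$ has finite perimeter and $u(y)$ is the measure of the fibre $E_y$, then
$$P(E)\ge\int_Y\sqrt{P(E_y)^2+|\nabla u|^2}+|D^su|(Y),$$
with both terms weighted by the density of $Y$. Equality holds if $M$ is an interval and all fibres are initial segments.

**(F3)** [BBJ] If $A\subset\mathbb R^n$ has Gaussian measure $\Phi(\tau)$, then, with an absolute constant $C$,
$$\varphi(\tau)-\Big|\int_Az\,d\gamma\Big|\le C(1+\tau^2)\big(P_\gamma(A)-\varphi(\tau)\big).$$

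Put $\varphi_0=\varphi(0)$. We have $U'=-\Phi^{-1}$, $U''=-1/U$, and
$$U(s)\ge4\varphi_0\,s(1-s).\tag{2}$$
Indeed, the difference is first concave and then convex on $[0,1/2]$, vanishes at $0$, and has a double zero at $1/2$.

The function
$$\psi(h)=\frac{h\Phi(-h)}{\varphi(h)}=\int_0^\infty e^{-s-s^2/(2h^2)}\,ds$$
increases for $h>0$. We will use the values
$$\psi(0.606)=0.49692\ldots,\qquad \psi(0.7)=0.542\ldots,\qquad \varphi(0.7)=0.3122\ldots,$$
$$U(\tfrac38)\approx0.379195,\quad U'(\tfrac38)\approx0.318639,\quad U(0.15)\approx0.233159,\quad U'(0.15)\approx1.036433.$$

## 3. The cube

### 3.1. Ordered sets and chords

Call $E\subset Q_n$ *ordered* if $\mathbf 1_E$ is nonincreasing in each coordinate and
$$\mathbf 1_E(x)\ge\mathbf 1_E(\sigma_{ij}x)\qquad\text{whenever } i<j \text{ and } x_i<x_j,$$
where $\sigma_{ij}$ exchanges the coordinates $i$ and $j$. Almost every slice $E\cap\{x_n=t\}$ of an ordered set is ordered.

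For an ordered set of finite perimeter, let $u_i(t)$ be the measure of the slice $\{x_i=t\}$. This function is nonincreasing, and we put
$$p_i=u_i(0+)-u_i(1-)=\int_{\partial^*E}\nu_i .$$
For $i<j$ and all $t$ we have $|E\cap\{x_i<t\}|\ge|E\cap\{x_j<t\}|$. Letting $t\to0$ and $t\to1$ gives
$$p_1\ge p_2\ge\dots\ge p_n.\tag{3}$$

**Lemma 1.** *At every volume there is an ordered minimizer.*

*Proof.* The minimizers form a compact set in $L^1$. Choose one that minimizes $\int_E\sum_i(n+1-i)x_i\,dx$. Replacing the fibres in one direction by initial segments preserves volume and does not increase perimeter, by (F2). The same is true of polarization towards $\{x_i<x_j\}$ for $i<j$, because $Q_n$ is invariant under $\sigma_{ij}$. Each of these operations strictly decreases the chosen integral unless it fixes $E$. So all of them fix $E$. ∎

Let $L$ be continuous and concave on $[0,1]$, positive in the interior, with $L(0)=L(1)=0$. A *chord* of $L$ is an affine function $\ell$ that agrees with $L$ at two points $s_-<s_+$. Its *length* is $s_+-s_-$. Note that $\ell\ge L$ outside $[s_-,s_+]$, so $\ell\ge0$ on $[0,1]$. Define
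$$W_L(\ell)=\int_0^1\sqrt{\big(1-\ell(s)^2/L(s)^2\big)_+}\;ds .$$

**Lemma 2.** *Let $E$ be ordered, of volume $v$. Fix $i$, and let $N(\nu)=\sqrt{\nu_i^2+N'(\nu')^2}$, where $N'$ is a norm in the remaining coordinates. Suppose that almost every slice $E_t=E\cap\{x_i=t\}$ has $N'$-perimeter at least $L(u_i(t))$. If $p_i>0$ and $\ell$ is the chord of $L$ over $[u_i(1-),u_i(0+)]$, then*
$$\int_{\partial^*E}N(\nu)\ge\ell(v)+W_L(\ell).$$
*If $p_i=0$, the left side is at least $L(v)$.*

*Proof.* For a Borel function $\theta:(0,1)\to[0,\pi/2]$ we have $N(\nu)\ge N'(\nu')\cos\theta(x_i)+\nu_i\sin\theta(x_i)$. By slicing,
$$\int_{\partial^*E}N(\nu)\ge\int_0^1L(u_i)\cos\theta\,dt+\int_{(0,1)}\sin\theta\,d|Du_i| .$$
If $p_i=0$, take $\theta=0$. Otherwise take $\cos\theta=\ell(u_i)/L(u_i)$, except that $\theta=\pi/2$ at jumps of $u_i$ and where $L(u_i)=0$. The first integral is then $\ell(v)$. The second is at least $W_L(\ell)$ by the chain rule for monotone functions. ∎

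### 3.2. Short Gaussian chords

Set
$$\kappa_*=\sqrt{5\pi/2}=2.80249\ldots,\qquad K=\kappa_*U,\qquad\text{so that }\max K=\sqrt{5/4}.$$

**Lemma 3.** *If a chord $\ell$ of $U$ has length at most $0.6202$, then $W_U(\ell)\ge\kappa_*\max(U-\ell)$.*

*Proof.* By symmetry assume $\ell(s)=c+hs$ with $h\ge0$. The maximum of $U-\ell$ is attained at $\Phi(-h)$. Write it as $\rho\varphi(h)$. Then
$$0\le c=(1-\rho-\psi(h))\,\varphi(h).$$

*Step 1: $\rho\le0.5031$.* Suppose not. Then $\psi(h)<0.4969$, so $h<0.606$. The squared distance between the roots of $4\varphi_0s(1-s)=\ell(s)$ is
$$\Big(1-\frac h{4\varphi_0}\Big)^2-\frac c{\varphi_0}\;>\;D(h):=\Big(1-\frac h{4\varphi_0}\Big)^2-\frac{0.4969\,\varphi(h)-h\Phi(-h)}{\varphi_0}.$$
On $[0,0.606]$,
$$\varphi_0D'(h)=\frac h{8\varphi_0}-\Big(\frac12-\Phi(-h)\Big)-0.5031\,h\varphi(h)\le h\Big(\frac1{8\varphi_0}-\frac32\varphi(h)\Big)\le0 .$$
Hence $D(h)\ge D(0.606)>(1-0.606/(4\varphi_0))^2>0.6202^2$. The roots are therefore real. They lie in $[0,1]$, since their product is nonnegative and their sum lies in $(0,1]$. Between them $\ell<U$ by (2), which contradicts the bound on the length.

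*Step 2: every chord with $\rho\le1/2$ satisfies $W_U(\ell)\ge2.82\,\rho\varphi(h)$.* Substitute $s=\Phi(z)$, $z=\zeta-h$, and put
$$f(\zeta)=e^{h\zeta-\zeta^2/2},\qquad\Gamma(\zeta)=\int_0^\zeta tf(t)\,dt,\qquad y(\zeta)=\frac{\ell(s)}{U(s)} .$$
Then $U(s)=\varphi(h)f$ and $U(s)-\ell(s)=\varphi(h)(\rho-\Gamma)$. For $0<x<\rho$ let $\zeta_-(x)<0<\zeta_+(x)$ solve $\Gamma(\zeta)=x$. Since $\Gamma(t)\ge\Gamma(-t)$ for $t\ge0$, we have $\zeta_++\zeta_-\le0$. Changing variables on each branch gives
$$W_U(\ell)=\varphi(h)\int_0^\rho\sqrt{\frac{\rho-x}{x}}\;\big(r(\zeta_+)+r(\zeta_-)\big)\,dx,\qquad r^2=\frac{\Gamma\,(1+y)}{\zeta^2f}.\tag{4}$$

By Jensen's inequality for the measure $2t\,dt$,
$$\frac{\Gamma}{\zeta^2f}=\int_0^1t\,e^{-h\zeta(1-t)+\zeta^2(1-t^2)/2}\,dt\ge\frac12e^{-h\zeta/3+\zeta^2/4}.$$
Next, $y$ is a nonnegative combination of the two log-convex functions $\Phi(\pm z)/\varphi(z)=\int_0^\infty e^{\pm zt-t^2/2}dt$. So $1+y$ is log-convex. As $y(0)=1-\rho$ and $y'(0)=h\rho$, we get $1+y\ge(2-\rho)e^{h\rho\zeta/(2-\rho)}$. Therefore
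$$r(\zeta)^2\ge\Big(1-\frac\rho2\Big)e^{-\eta\zeta+\zeta^2/4},\qquad\eta=h\Big(\frac13-\frac\rho{2-\rho}\Big)\ge0 .$$

Let $V=(\zeta_+^2+\zeta_-^2)/4$. Then $V(0)=0$ and
$$V'(x)=\frac1{2f(\zeta_+)}+\frac1{2f(\zeta_-)}\ge\big(f(\zeta_+)f(\zeta_-)\big)^{-1/2}\ge e^{V},$$
so $e^V\ge1/(1-x)$. The AM–GM inequality and $\zeta_++\zeta_-\le0$ now give
$$r(\zeta_+)+r(\zeta_-)\ge2\sqrt{1-\rho/2}\;e^{V/4}\ge2\sqrt{1-\rho/2}\,\Big(1+\frac x4+\frac{5x^2}{32}+\frac{15x^3}{128}\Big).$$
Inserting this in (4) and evaluating the Beta integrals,
$$\frac{W_U(\ell)}{\rho\varphi(h)}\ge\pi\sqrt{1-\rho/2}\,\Big(1+\frac\rho{16}+\frac{5\rho^2}{256}+\frac{75\rho^3}{8192}\Big).$$
The right side decreases on $[0,1/2]$ and equals $2.8221\ldots$ at $\rho=1/2$.

*Step 3.* Only $1/2<\rho\le0.5031$ remains. Raising $\ell$ by a constant until $\rho=1/2$ decreases $W_U$. Hence $W_U(\ell)\ge1.41\,\varphi(h)\ge\kappa_*\rho\varphi(h)$, because $0.5031\,\kappa_*<1.41$. ∎

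### 3.3. A weighted isoperimetric inequality

**Proposition 4.** *Every ordered set $E\subset Q_n$ of finite perimeter satisfies*
$$P^*(E):=\int_{\partial^*E}\sqrt{\tfrac54\nu_1^2+\nu_2^2+\dots+\nu_n^2}\;\ge\;K(|E|).$$

*Proof.* Let $v=|E|\in(0,1)$. By the triangle inequality,
$$P^*(E)^2\ge\tfrac54p_1^2+p_2^2+\dots+p_n^2.\tag{5}$$
This settles the case $p_1=1$, and in particular the case $n=1$.

Let $n=2$ and $p_2\le p_1<1$. Here $E=\{x_2<u_1(x_1)\}$ and $p_2=|\{0<u_1<1\}|$. So either $u_1=0$ near $1$ and $u_1(0+)<1$, or $u_1=1$ near $0$ and $u_1(1-)>0$. Thus $E$ or its complement touches only two adjacent sides of the square. Let $s$ be the area of that set. Reflect it in those two sides and stretch $x_2$ by $\sqrt{5/4}$. The planar isoperimetric inequality gives
$$P^*(E)^2\ge\pi\sqrt{5/4}\;s.$$
It remains to check that $U(s)^2/s\le1/\sqrt5$. At the maximum point $s=\Phi(-h)$ of this function we have $\psi(h)=1/2$, so $h<0.7$. The maximum is therefore $2h\varphi(h)<1.4\,\varphi(0.7)<0.44<1/\sqrt5$.

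Let $n\ge3$ and argue by induction. We may assume $P^*(E)\le\sqrt{5/4}$. Then (3) and (5) give
$$p_n\le\sqrt{5/13}<0.6202.$$
Apply Lemma 2 in direction $n$ with $L=K$; the slices satisfy its hypothesis by induction. If $p_n=0$ we are done. Otherwise the chord of $K$ is $\kappa_*\ell$, where $\ell$ is a chord of $U$ of length $p_n$. By Lemma 3,
$$P^*(E)\ge\kappa_*\ell(v)+W_U(\ell)\ge\kappa_*U(v).\qquad∎$$

Write $w=\int_{\partial^*E}\nu_1^2$. Since $\sqrt{1+\nu_1^2/4}\le1+\nu_1^2/8$, every ordered set satisfies
$$P(E)+w/8\ge K(|E|).\tag{6}$$

### 3.4. Stretching a minimizer

**Lemma 5.** *Let $n\ge2$, and let $E$ be an ordered minimizer of volume $v\in(0,1)$ and perimeter $P$. Put $u_+=u_1(0+)$ and $u_-=u_1(1-)$.*

1. *If $u_-<u_+$, $L\le I_{n-1}$, and $\ell$ is the chord of $L$ over $[u_-,u_+]$, then $\ell(v)\le P-w$.*
2. *The right derivative of $I_n$ satisfies $v\,I_n'(v+)\le P-w$.*

*Proof.* Fix $\alpha,\beta\ge0$. Delete the layers $\{x_1<\alpha\varepsilon\}$ and $\{x_1>1-\beta\varepsilon\}$, and stretch the remainder affinely in $x_1$ to fill the cube. Call the resulting set $E^\varepsilon$.

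The stretch multiplies the area element by $1+(\alpha+\beta)\varepsilon(1-\nu_1^2)+O(\varepsilon^2)$. The perimeter in the deleted layers is at least the integral of the slice perimeters. So for any continuous $L\le I_{n-1}$,
$$|E^\varepsilon|=v+\varepsilon\big[\alpha(v-u_+)+\beta(v-u_-)\big]+o(\varepsilon),$$
$$I_n(|E^\varepsilon|)\le P(E^\varepsilon)\le P+\varepsilon\big[(\alpha+\beta)(P-w)-\alpha L(u_+)-\beta L(u_-)\big]+o(\varepsilon).$$

For part 1 take $\alpha=v-u_-$ and $\beta=u_+-v$. The volume changes by $o(\varepsilon)$ and $I_n$ is locally Lipschitz, so the last bracket is nonnegative. This is the claim.

For part 2 take $\alpha=0$, $\beta=1$ and $L=I_n$. This gives $P-w\ge I_n(u_-)+(v-u_-)I_n'(v+)$. By concavity, $I_n(u_-)\ge u_-I_n'(v+)$. ∎

**Corollary 6.** *Let $n\ge2$ and $I_n(3/8)=1$. Let $L$ be continuous on $[0,3/8]$ and differentiable in the interior, with $L(0)=0$, $L(3/8)\le1$, and*
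$$L(v)+\tfrac18\big(L(v)-vL'(v)\big)\le K(v)\qquad(0<v<3/8).\tag{7}$$
*Then $I_n\ge L$ on $[0,3/8]$.*

*Proof.* By Lemma 1, (6) and Lemma 5(2),
$$I_n(v)+\tfrac18\big(I_n(v)-vI_n'(v+)\big)\ge K(v).$$
A negative minimum of $I_n-L$ would be attained in the interior, with $I_n'(v+)\ge L'(v)$. This contradicts (7). ∎

### 3.5. A cubic barrier

Define a concave function $J$, symmetric about $1/2$, by $J=1$ on $[3/8,5/8]$ and
$$J\big(\tfrac38(1-\xi)\big)=1-\tfrac12(\xi+\xi^3)\qquad(0\le\xi\le1).$$

**Lemma 7.** *$J$ satisfies (7).*

*Proof.* After division by $1-\xi$, inequality (7) reads
$$q(\xi):=\frac{17}{16}+\frac{9}{16}\xi+\frac38\xi^2\;\le\;R(\xi):=\frac{K(\frac38(1-\xi))}{1-\xi}.$$
The function $R$ is convex, because $U(s)/s=\int_0^1U'(ts)\,dt$ and $U'$ is convex on $(0,1/2]$. Its tangents at $\xi=0$ and $\xi=0.6$, computed from the values in §2, give
$$R(\xi)\ge1.0626+0.727\,\xi,\qquad R(\xi)\ge0.817+1.36\,\xi .$$
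Now $q$ is convex, with $q(0)=1.0625$, $q(0.4)=1.3475$ and $q(1)=2$. So it lies below the first line on $[0,0.4]$ and below the second on $[0.4,1]$. ∎

**Lemma 8.** *If $\ell$ is a chord of $J$ and $m:=\ell(3/8)\le1/2$, then $m+W_J(\ell)\ge1$.*

*Proof.* Let
$$\Lambda(X)=2(1-X)_+-1.135\,(0.78-X)_+-0.2294\,(0.5-X)_+ .$$
On $[0,1]$ this function is decreasing. Its inverse $Y$ is piecewise linear, with nodes
$$Y(0)=1,\qquad Y(0.44)=0.78,\qquad Y(0.6822)=0.5,\qquad Y(1)=0.$$

*Step 1.* Consider any chord of $J$ over $[\frac38-x,\frac38+y]$, with $x,y>0$. Let $p=x+y$ be its length and $X$ its height at $3/8$. We claim that $X\ge Y(p)$, that is, $p\ge\Lambda(X)$.

Suppose first that $y\le1/4$, so that $p\le5/8$. Then $1-X=\frac yp\cdot\frac12(\xi+\xi^3)$ with $\xi=8x/3$. By convexity, checking at $\xi=0,\ 12/17,\ 1$,
$$\tfrac12(\xi+\xi^3)\le\max\big\{\tfrac34\xi,\ \tfrac15(8\xi-3)\big\}=\max\big\{2x,\ \tfrac{64}{15}(x-\tfrac9{64})\big\}.$$
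The AM–GM inequality gives
$$X\ge Y_1(p):=1-\max\Big\{\frac p2,\ \frac{16}{15}\,\frac{(p-9/64)_+^2}{p}\Big\}.$$
The function $Y_1$ is concave, with $Y_1(0)=1$, $Y_1(0.44)=0.78$ and $Y_1(0.6822)>0.54$. Hence $Y_1\ge Y$ on $[0,0.6822]$.

Suppose next that $y>1/4$. Outside $(3/8,5/8)$ we have $J(s)\ge0.995\cdot\frac{64}{15}s(1-s)$. Indeed, after division by $1-\xi$ this reads $1+\frac12\xi+\frac12\xi^2\ge0.995(1+0.6\xi)$, which follows from $(\xi-0.1)^2\ge0$. Comparing with the chord of this parabola,
$$X\ge0.995\big(1-\tfrac{64}{15}xy\big)\ge Y_2(p):=0.995\big(1-\tfrac{64}{15}\Pi(p)\big).$$
Here $\Pi(p)=p^2/4$ for $p\le3/4$ and $\Pi(p)=\frac38(p-\frac38)$ for $p\ge3/4$; we used $x\le3/8$. The function $Y_2$ is concave, and
$$Y_2(\tfrac14)>0.92>Y(\tfrac14),\qquad Y_2(0.44)>0.789,\qquad Y_2(0.6822)>0.501,\qquad Y_2(1)=0 .$$
Hence $Y_2\ge Y$ on $[1/4,1]$. This proves the claim.

*Step 2.* If $\cos\theta>m$, then $\ell/\cos\theta$ is nonnegative at $0$ and $1$ and lies below $J$ at $3/8$. It is therefore a chord of the kind considered in Step 1. By the layer-cake formula,
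$$W_J(\ell)=\int_0^{\pi/2}\big|\{\ell/\cos\theta\le J\}\big|\cos\theta\,d\theta\ge\int_0^{\pi/2}\Lambda\Big(\frac m{\cos\theta}\Big)\cos\theta\,d\theta .$$
Let $g(t)=\sqrt{1-t^2}-t\arccos t$. For $m\le a$ we have $\int_0^{\pi/2}(a\cos\theta-m)_+\,d\theta=a\,g(m/a)$. Thus
$$m+W_J(\ell)-1\ge F(m):=2g(m)-0.8853\,g(m/0.78)-0.1147\,g(2m)+m-1 .$$
We have $F(0)=0$ and $F'(0)=1-0.6356\,\pi/2>0$. Since $g(1/2)=0.34242\ldots$ and $g(25/39)=0.20664\ldots$, we also have $F(1/2)>0.0018$. Finally,
$$\sqrt{1-m^2}\,F''(m)=2-1.135\sqrt{\frac{1-m^2}{0.78^2-m^2}}-0.2294\sqrt{\frac{1-m^2}{0.25-m^2}}$$
decreases on $[0,1/2)$ from a positive value to $-\infty$. So $F$ is first convex and then concave. Together with the endpoint information, this gives $F\ge0$ on $[0,1/2]$. ∎

### 3.6. Proof of Theorem A

We prove $I_n\ge J$ by induction on $n$. This is clear for $n=1$.

Let $n\ge2$, and let $E$ be an ordered minimizer of volume $3/8$. Its perimeter satisfies $P\le1$. Since $K(3/8)>17/16$, inequality (6) gives $w>1/2$. In particular $p_1\ge w>0$.

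Let $\ell$ be the chord of $J$ over $[u_1(1-),u_1(0+)]$. By Lemma 5(1), $\ell(3/8)\le P-w<1/2$. Lemmas 2 and 8 now give
$$P\ge\ell(3/8)+W_J(\ell)\ge1.$$
Thus $I_n(3/8)=1$. By concavity and symmetry, $I_n=1$ on $[3/8,5/8]$. Corollary 6 and Lemma 7 give $I_n\ge J$ at the remaining volumes, which closes the induction.

*The bound $2.58\,U$.* For $v=\Phi(-h)\le3/8$ we have $vU'(v)/U(v)=\psi(h)>0.315$, by monotonicity of $\psi$ and the values at $3/8$. Since $2.58\,(1+0.685/8)<\kappa_*$ and $2.58\,U(3/8)<1$, Corollary 6 applies to $L=2.58\,U$.

*Uniqueness.* Let $E$ be any minimizer of volume $v\in(3/8,5/8)$. Reflect it to a minimizer $\tilde E$ in the torus, as in (F1). Let $f=\eta_\varepsilon*\mathbf 1_{\tilde E}$, where the mollifier $\eta_\varepsilon$ is positive exactly on the open $\varepsilon$-ball.

Since $\partial\tilde E$ is a null set, for small $\varepsilon$ all the sets $\{f>s\}$ with $0<s<1$ have measure in $[3/8,5/8]$. By the coarea formula,
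$$1\le\int|\nabla f|=\int|\eta_\varepsilon*D\mathbf 1_{\tilde E}|\le P(\tilde E)=1 .$$
Equality in the triangle inequality forces $\nu$ to be constant in every $\varepsilon$-ball. The boundary, lifted to $\mathbb R^n$, is therefore a union of disjoint hyperplanes, which must be parallel. Invariance under the coordinate reflections makes their normal a coordinate direction. So $E$ depends on one coordinate, and $P(E)=1$ makes it a slab. ∎

## 4. Proof of Theorem B

In this section $C$ denotes constants depending only on $B$. Assume $tB\le1/2$ and $P(E)<\infty$, and put $\alpha=1+tG$.

**Step 1: reduction to Gauss space.** Equip $\mathbb R$ with the Gaussian measure and the metric $dz^2/(\kappa\alpha(z))^2$. The half-line $(-\infty,z)$ then has perimeter $\kappa\alpha(z)\varphi(z)$.

Replace the factors by this line one at a time, replacing each fibre by the left half-line of the same measure. By (F2), perimeter does not increase. Each step preserves monotonicity in the coordinates already replaced.

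We obtain a set $A\subset\mathbb R^n$, nonincreasing in each coordinate, with $\gamma(A)=\Phi(\tau)$. Let $\sigma$ be Gaussian surface measure on $\partial^*A$. By Jensen's inequality,
$$\frac{P(E)}\kappa\ge\int\Big(\sum_i\alpha(z_i)^2\nu_i^2\Big)^{1/2}d\sigma\ge P_\gamma(A)+t\int\sum_iG(z_i)\nu_i^2\,d\sigma.\tag{8}$$

**Step 2: the approximating half-space.** The vector $\int\nu\,d\sigma=-\int_Az\,d\gamma$ is nonzero and has nonnegative coordinates, since all $\nu_i\ge0$. Let $\omega$ be its direction, and put
$$H=\{\omega\cdot z<\tau\},\qquad S=S(\omega),\qquad\Delta=P_\gamma(A)-\varphi(\tau),\qquad\beta=\varphi(\tau)-\Big|\int_Az\,d\gamma\Big| .$$
Direct computation and (F3) give
$$\int|\nu-\omega|^2d\sigma=2(\Delta+\beta),\qquad\int_{A\triangle H}|\omega\cdot z-\tau|\,d\gamma=\beta\le C\Delta.\tag{9}$$

For $y\in\omega^\perp$ let $a(y)$ be the one-dimensional Gaussian measure of $A\triangle H$ on the line $y+\mathbb R\omega$. Since $\varphi\le\varphi_0$, this line contributes at least $a(y)^2/(4\varphi_0)$ to the second integral in (9). Hence
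$$\int_{\omega^\perp}a^2\,d\gamma\le4\varphi_0\beta.\tag{10}$$

**Step 3: the test field.** Define
$$Q(z)=\sum_i\omega_i^2G(z_i),\qquad X_i(z)=\omega_i\big(2G(z_i)-Q(z)\big).$$
Then $X\cdot\omega=Q$, and for every unit vector $\nu$,
$$\sum_iG(z_i)\nu_i^2=X\cdot\nu+\sum_iG(z_i)(\nu_i-\omega_i)^2-\tfrac12Q\,|\nu-\omega|^2 .$$
By (9) and the Gauss–Green formula on $A$ and on $H$,
$$\int\sum_iG(z_i)\nu_i^2\,d\sigma\ge\int_{\partial H}Q\,d\sigma_H+\int(\mathbf 1_A-\mathbf 1_H)(\operatorname{div}X-z\cdot X)\,d\gamma-C\Delta.\tag{11}$$
On $\partial H$ the coordinate $z_i$ has conditional law $N(\omega_i\tau,1-\omega_i^2)$. So (1) gives
$$\int_{\partial H}Q\,d\sigma_H\ge\varphi(\tau)\big(G(\tau)+cS\big).\tag{12}$$

We have $\operatorname{div}X-z\cdot X=D+(\omega\cdot z-\tau)Q$, where
$$D(z)=\sum_i\omega_i\big[(2-\omega_i^2)G'(z_i)-2z_iG(z_i)+\tau\omega_iG(z_i)\big].$$
The bound on $\|G\|$ gives $\partial_iD=\omega_ik_i$ with $|k_i|\le C$. Thus $|\nabla D|\le C$, and
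$$|\nabla D|^2-(\omega\cdot\nabla D)^2=\tfrac12\sum_{i\ne j}\omega_i^2\omega_j^2(k_i-k_j)^2\le CS .$$
By the Gaussian Poincaré inequality on $\omega^\perp$, the function $y\mapsto D(y+\tau\omega)$ has variance at most $CS$.

In the last integral of (11), replace $\operatorname{div}X-z\cdot X$ by $D(y+\tau\omega)$, where $y$ is the projection of $z$ onto $\omega^\perp$. By (9) this costs at most $C\beta$. Since $\gamma(A)=\gamma(H)$, we may also subtract the mean of $D(y+\tau\omega)$. Cauchy–Schwarz and (10) then show that the integral is at least $-C\Delta-C\sqrt{S\Delta}$.

Combining this with (8), (11) and (12),
$$\frac{P(E)}\kappa-\varphi(\tau)(1+tG(\tau))\ge\Delta+tc\varphi(\tau)S-Ct\big(\Delta+\sqrt{S\Delta}\big)\ge\tfrac12\big(\Delta+tc\varphi(\tau)S\big),$$
provided $t\le t_0(B,c)$. This proves the inequality.

**Step 4: equality.** Equality forces $\Delta=S=0$, so $A=\{z_j<\tau\}$ for some $j$. We reverse the replacements, as in [Y].

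Let $E^k$ be the set after $k$ replacements. A replacement preserves fibre measures, and it changes nothing when all fibres are empty or full. Hence $E^j=\{z_j<\tau\}$, and almost every $M_j$-fibre of $E^{j-1}$ has measure $\Phi(\tau)$.

The integral of the perimeters of these fibres is thus already at least $P(E)\ge P(E^{j-1})$. By slicing, the normal of $E^{j-1}$ is tangent to $M_j$ almost everywhere. The other factors are connected, so $E^{j-1}$ is a cylinder over $M_j$. Its fibres in the earlier directions are empty or full, so $E$ is a cylinder too. ∎

We record a stability property of condition (1). For bounded $\tau$, Taylor's formula gives $|m_q(r)|\le C\|q\|(1-r^2)$ for every function $q$. Hence
$$\Big|\sum_i\omega_i^2\,m_q(\omega_i)\Big|\le C\|q\|\,S(\omega).\tag{13}$$
So (1) persists, with constant $c/2$, under perturbations of $G$ that are small in $\|\cdot\|$.

## 5. Applications

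### Proof of Theorem C

Put $\alpha(z)=I_M(\Phi(z))/(\kappa\varphi(z))\ge1$ and $z_0=\Phi^{-1}(b)$. Then $\alpha(z_0)=1$, $\alpha'(z_0)=0$ and $\alpha''(z_0)\ge0$.

If $\alpha\equiv1$ near $z_0$, the first assertion is Barthe's theorem. Otherwise, and also under the hypotheses of the second assertion, there is a nonzero $G_0\in C_c^2(\mathbb R)$ that vanishes near $z_0$ and satisfies $0\le G_0\le\alpha-1$.

For $\tau$ near $z_0$ we have $m_{G_0}\ge0$. By compactness, there is $c_1>0$ with $m_{G_0}(r)\ge c_1$ for all such $\tau$ and all $r^2\le1/2$. Moreover,
$$\sum_{\omega_i^2\le1/2}\omega_i^2\ge\tfrac12S(\omega).$$
Indeed, at most one index $j$ is omitted from the sum, and $1-\omega_j^2\ge(1-\omega_j^4)/2$.

By (13), there is $\eta>0$ such that $G_0+q$ satisfies (1) with $c=c_1/4$ whenever $\|q\|\le\eta$ and $\tau$ is near $z_0$. Fix $t\in(0,1]$ such that Theorem B applies to all these functions.

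Let $0\le\chi\le1$ be smooth, supported in $[-1,1]$ and equal to $1$ near $0$. For $\delta>0$ and $0<r\le1$ define
$$q_\tau(z)=\chi\Big(\frac{z-z_0}r\Big)\left[\frac{\alpha(\tau)-1+\alpha'(\tau)(z-\tau)}t-\delta(z-\tau)^2\right].$$
We have $\|q_{z_0}\|\le C\delta$ uniformly in $r$. Choose $\delta$ with $C\delta<\eta$. Then choose $r$ so small that $G_0=0$ and $\alpha''\ge-2\delta t$ on $[z_0-r,z_0+r]$.

For $\tau$ close enough to $z_0$, continuity gives $\|q_\tau\|\le\eta$. Taylor's formula and $\alpha\ge1$ give
$$1+t(G_0+q_\tau)\le\alpha\quad\text{on }\mathbb R,\qquad\text{with equality at }\tau.$$
Theorem B yields $I_{M^n}(\Phi(\tau))\ge I_M(\Phi(\tau))$ for every $n$, with equality attained only by cylinders. Cylinders give the reverse inequality. ∎

### Proof of Theorem D

Take the unit sphere with $d\ge2$, and write $I=I_{S^d}$. Caps are isoperimetric, and the latitude $\theta$ has density proportional to $\cos^{d-1}\theta$. Hence
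$$k:=-II''=\frac{d-1}{\cos^2\theta},$$
where $\theta$ is the latitude bounding the cap of the given volume.

**The ratio $\varrho=I/U$ is nondecreasing on $[1/2,1)$.** The function $N=I'U-IU'=U^2\varrho'$ vanishes at $1/2$ and tends to $0$ at $1$. It satisfies $N'=\varrho-k/\varrho$. On a maximal interval where $N<0$, the function $\varrho$ decreases and $k$ increases. So $N$ is concave there, with zero boundary values, which is impossible.

In particular $1/2$ is a contact point, as shown in [Ba]. By Theorem C, each $\mathcal A_d$ contains a neighbourhood of $1/2$. The same holds for $d=1$, where the profile is constant. The last assertion of Theorem D therefore follows from the first.

**Expansion in $d$.** The density and the distribution function of $\sqrt d\,\theta$ are
$$\varphi(x)\Big(1-\frac{x^4-6x^2+3}{12d}\Big)+O(d^{-2}),\qquad\Phi(x)+\frac{(x^3-3x)\varphi(x)}{12d}+O(d^{-2}),$$
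locally uniformly with all derivatives. The monotone map from the Gaussian law to this law is thus $T_d(z)=z-(z^3-3z)/(12d)+O(d^{-2})$. Consequently
$$\alpha_d(z):=\frac{I(\Phi(z))}{\sqrt d\,\varphi(z)}=\frac1{T_d'(z)}=1+\frac{z^2-1}{4d}+O(d^{-2})\qquad\text{in }C^2_{\rm loc}.$$
By the monotonicity above, $\alpha_d\ge1$ on $\{|z|\ge2\}$ for large $d$.

**The first inclusion.** Let $R\ge2$, and let $0\le\chi\le1$ be smooth, compactly supported and equal to $1$ on $[-R,R]$. Put
$$G=\chi\cdot(z^2-1),\qquad G_d=4d\,\chi\cdot(\alpha_d-1).$$
Then $\|G_d-G\|\to0$, and $1+G_d/(4d)\le\alpha_d$ for large $d$.

Let $|\tau|\le\tau_0$ and $Y=r\tau+\sqrt{1-r^2}\,Z$. Then $\mathbb EY^2-\tau^2=(1-r^2)(1-\tau^2)$. On the event $|Y|>R$ we have $|Z|>R-1$ and $Y^2\le4(1-r^2)Z^2$. Therefore
$$m_G(r)\ge(1-r^2)\big(1-\tau_0^2-4\,\mathbb E[Z^2;\,|Z|>R-1]\big).$$
For a large fixed $R$, the function $G$ satisfies (1) with $c=(1-\tau_0^2)/2$. By (13), $G_d$ satisfies (1) with half this constant for large $d$. Theorem B with $t=1/(4d)$ and $\kappa=\sqrt d$ gives $\Phi(\tau)\in\mathcal A_d$, uniformly for $|\tau|\le\tau_0$.

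**The second inclusion.** This is the usual second-variation obstruction; compare [BBC]. Let $f$ be a linear function on $S^d$ with $\int f^2=1$, so that $\int f=0$ and $\int|\nabla f|^2=d$.

In $S^d\times S^d$ take the set whose fibre over $y$ is the cap of measure $u(y)=v+\varepsilon f(y)$ about a fixed pole. It has measure $v$ and perimeter
$$\int\sqrt{I(u)^2+|\nabla u|^2}=I(v)+\frac{d-k(v)}{2I(v)}\,\varepsilon^2+o(\varepsilon^2).$$
So $v\in\mathcal A_d$ requires $k(v)\le d$, that is, $\sqrt d\,|\sin\theta|\le1$. Since $\sqrt d\sin\theta$ converges in law to a standard Gaussian, these volumes lie in $[\Phi(-\tau_1),\Phi(\tau_1)]$ for large $d$. ∎

## References

- [AFM] E. Acerbi, N. Fusco, M. Morini, *Minimality via second variation for a nonlocal isoperimetric problem*, Comm. Math. Phys. 322 (2013).
- [Ba] F. Barthe, *Extremal properties of central half-spaces for product measures*, J. Funct. Anal. 182 (2001).
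- [BBC] F. Barthe, C. Bianchini, A. Colesanti, *Isoperimetry and stability of hyperplanes for product probability measures*, arXiv:1102.3621.
- [BBJ] M. Barchiesi, A. Brancolini, V. Julin, *Sharp dimension free quantitative estimates for the Gaussian isoperimetric inequality*, Ann. Probab. 45 (2017).
- [BM] F. Barthe, B. Maurey, *Some remarks on isoperimetry of Gaussian type*, Ann. Inst. H. Poincaré Probab. Statist. 36 (2000).
- [Bo] S. Bobkov, *An isoperimetric inequality on the discrete cube, and an elementary proof of the isoperimetric inequality in Gauss space*, Ann. Probab. 25 (1997).
- [DLL] B. Deng, J. Li, Y. Liu, *Relative isoperimetry in the three-dimensional cube: classification and quantitative stability*, arXiv:2610.08644.
- [G] F. Glaudo, *On the isoperimetric profile of the hypercube* (2024).
- [H] H. Hadwiger, *Gitterperiodische Punktmengen und Isoperimetrie*, Monatsh. Math. 76 (1972).
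- [Ma] F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge University Press, 2012.
- [Mi] E. Milman, *Isoperimetric inequalities on slabs with applications to cubes and Gaussian slabs*, arXiv:2403.06602.
- [O] OpenAI, *The isoperimetric conjecture for the cubic flat three-torus*, preprint, 2026.
- [R] A. Ros, *The isoperimetric problem*, in Global Theory of Minimal Surfaces, Clay Math. Proc. 2 (2005).
- [Y] L. Yu, *Dimension-free isoperimetry near Gaussian contact points*, arXiv:2610.18351.
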